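\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\indloc}{\ind_G^{\mathrm{loc}}}
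\newcommand{\Gtc}{\Gamma^{\infty}_{\mathrm{tc}}}

\begin{document}

\title[The maximal localised index]{Short proofs for the maximal localised index and Callias quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a unimodular, locally compact group $G$ act properly and isometrically on a complete Riemannian manifold. Guo, Hochs and Mathai showed that an equivariant elliptic operator whose square is positive outside a cocompact set has an index in the $K$-theory of $C^*_{\max}(G)$. They identified its image under the trivial representation with the index on invariant sections, and proved that quantisation commutes with reduction for Callias-type operators. We give short proofs of all three results. They need no growth condition on $G$, no kernel estimates and no deformation by the Kirwan vector field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

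\subsection*{Background}

Let $D$ be a Dirac-type operator on a complete Riemannian manifold $M$. If $D^2$ is uniformly positive away from a subset $Z$, then Roe \cite{Roe16} showed that the coarse index of $D$ can be localised at $Z$. Suppose now that a unimodular group $G$ acts properly, preserving all structure, and that $Z/G$ is compact. Guo, Hochs and Mathai constructed a localised index in $K_*(C^*_{\mathrm{red}}(G))$ in \cite{GHM1}, and refined it in \cite{GHM} to a class
\[
\indloc(D)\in K_*(C^*_{\max}(G)).
\]
The refinement matters because the trivial representation $I\colon C^*_{\max}(G)\to\C$ can be applied to it. The difficulty is that the maximal norm is not an operator norm on $L^2$-sections, so the usual functional calculus of $D$ does not apply directly.

\subsection*{Results}

We reprove the three results of \cite{GHM}.
\begin{enumerate}
\item The class $\indloc(D)$ is well-defined (Theorem \ref{thm main}).
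\item The integer $I_*(\indloc(D))$ is the index of $D$ on invariant, transversally square integrable sections (Theorem \ref{thm invar}).
\item For a Callias-type operator twisted by a high power of a line bundle, this integer is an index on the reduced space (Theorem \ref{thm QR}).
\end{enumerate}
The volume growth condition imposed on $G$ in \cite{GHM} is dropped. The third result is proved for all graded Clifford modules. Remark \ref{rem compare} explains why this generality is useful, and corrects an exponent in the original statement.

\subsection*{Techniques used}

We identify the localised maximal Roe algebra with the compact operators on the usual Hilbert $C^*_{\max}(G)$-module of sections \cite{Kasparov}, as Roe \cite{Roe02} did in the reduced, cocompact case. The inner product on this module consists of $L^2$-matrix coefficients, so the ordinary wave group of $D$ preserves it. Regularity of $D$ then follows from one integration in time. This is Chernoff's method \cite{Chernoff}. Schick and Seyedhosseini \cite{SS} used wave operators as multipliers of maximal Roe algebras, for free actions by discrete groups. Other approaches to regularity use resolvent kernel estimates \cite{GHM,GXY} or a local--global principle \cite{Ebert}.

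Localisation follows from an inequality $D^2+\phi^2\geq c^2$ and the fact that ideals in $C^*$-algebras are hereditary. This replaces the doubling construction in \cite{GHM}. Such inequalities were used by Bunke \cite{Bunke} and by Guo \cite{Guo}, who built an equivariant Callias index on the same module by means of Sobolev modules. The second result then comes from tensoring the module with the trivial representation. Its cocompact case is in Bunke's appendix to \cite{MZ}.

The proof of the third result in \cite{GHM} uses the deformation of Tian and Zhang \cite{TZ}, through a Bochner formula from \cite{HM2} and the localisation analysis of \cite{HM1}. We use instead that, on invariant sections, the undeformed operator already has a potential of size $p^2|\mu|^2$. This is familiar from the study of invariant Bergman kernels \cite{MaZhang}. A $2\times2$ matrix argument, in the spirit of the relative index theorem \cite{Bunke,GL}, then compares the operator with a harmonic oscillator over the reduced space. The index of that model is computed as in the multiplicativity argument of Atiyah and Singer \cite{AS}.

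\subsection*{Outline of this paper}

Section \ref{sec alg} describes the Roe algebra, and Section \ref{sec results} states the results. They are proved in Sections \ref{sec reg}, \ref{sec invar} and \ref{sec QR}. Only definitions are taken from \cite{GHM}.

\section{The localised maximal Roe algebra}\label{sec alg}

Let $G$ be a unimodular, locally compact group, and write $B=C^*_{\max}(G)$. Let $G$ act properly and isometrically on a complete Riemannian manifold $M$. Let $E\to M$ be a smooth Hermitian $G$-vector bundle, so that $G$ acts continuously on $\Gamma^\infty(E)$.

A subset of $M$ is \emph{cocompact} if it is closed and invariant, with compact image in $M/G$. Fix a smooth function $\chi\geq0$ whose support meets every cocompact set in a compact set, such that $\int_G\chi(gx)^2\,dg=1$ for all $x\in M$. The $L^2$-inner product $(\cdot,\cdot)$ is linear in its second entry. A subscript $c$ indicates compact supports.

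\subsection{The maximal norm}

For cocompact $Y\subset M$, let $\cA_Y$ be the $*$-algebra of equivariant operators on $L^2(E)$ given by bounded, measurable kernels that have finite propagation and are supported in $Y\times Y$. Let $\cA=\bigcup_Y\cA_Y$, and let $\cA^\infty\subset\cA$ consist of the smooth kernels. For a Hilbert space $\cH$, let $G$ act on $L^2(G,\cH)$ by $(g\zeta)(h)=\zeta(hg)$.

\begin{definition}\label{def adm}
An equivariant isometry $J\colon L^2(E|_Y)\to L^2(G,\cH)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $J$ and $J^*$ preserve compactness of supports;
\item[(b)] for every $\kappa\in\cA_Y$, the operator $J\kappa J^*$ is left convolution by a compactly supported function $\kappa_J\in L^1(G,\cK(\cH))$.
\end{enumerate}
We set $\|\kappa\|_{\max}=\|\kappa_J\|_{B\otimes\cK(\cH)}$. The \emph{localised maximal Roe algebra} $A$ is the completion of $\cA$ in this norm.
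\end{definition}

\begin{example}\label{ex J}
Take $\cH=L^2(E)$ and $(Js)(g)=\chi\cdot gs$. Then $J^*\zeta$ is the restriction to $Y$ of $\int_Gh^{-1}(\chi\zeta(h))\,dh$, and $\kappa_J(g)=\chi g\kappa\chi$. The operator $\kappa\chi$ is Hilbert--Schmidt and the action is proper, so $J$ is admissible.
\end{example}

The algebra $A$ is defined in \cite{GHM} with the isometry $\Psi^{-1}\circ j$ of Subsections 2.3 and 4.2 there, up to inversion in $G$. That isometry is built from finitely many relatively compact slices. It satisfies (a) because the points with $G$-coordinate $g$ lie over the $g$-translates of these slices, and (b) is the property on which the definition in \cite{GHM} rests. We now show that the choice of $J$ does not matter.

\subsection{A Hilbert module}

For $s,s'\in L^2_c(E)$ and $f\in C_c(G)$, put
\begin{equation}\label{eq inner}
\langle s,s'\rangle(g)=(s,gs'),\qquad s\cdot f=\int_Gf(g)\,g^{-1}s\,dg.
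\end{equation}
By properness, $\langle s,s'\rangle\in C_c(G)$. If $s$ is supported in a compact set $K$, then
\begin{equation}\label{eq basic}
\|\langle s,s\rangle\|_B\leq\|\langle s,s\rangle\|_{L^1(G)}\leq\vol\{g\in G;\ gK\cap K\neq\emptyset\}\,\|s\|^2_{L^2}.
\end{equation}
The same formulas and estimate apply to $L^2_c(G,\cH)$. There they give the usual operations on a dense subspace of the standard Hilbert $B$-module $B\otimes\cH$, whose algebra of compact operators is $B\otimes\cK(\cH)$.

Equivariant isometries preserve \eqref{eq inner}, so Example \ref{ex J} shows that $\langle s,s\rangle\geq0$ in $B$. Let $\cE$ be the Hilbert $B$-module completion of $L^2_c(E)$. By \eqref{eq basic}, $\Gamma_c^\infty(E)$ is dense in $\cE$. The closure $\cE_Y$ of $L^2_c(E|_Y)$ is an orthogonal summand.

An equivariant operator that preserves compact supports has the same formal adjoint for $\langle\cdot,\cdot\rangle$ as for $(\cdot,\cdot)$. In particular, a bounded, invariant, real function $\phi$ acts as a bounded self-adjoint operator on $\cE$, because $\|\phi\|_\infty^2-\phi^2$ is the square of an invariant real function.

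\begin{proposition}\label{prop AK}
Every admissible $J$ extends to an adjointable isometry $\cE_Y\to B\otimes\cH$. The action of $\cA$ on $L^2_c(E)$ extends to an isomorphism $A\cong\cK(\cE)$. The operators $\theta_{s,s'}=s\langle s',\cdot\rangle$, for $s,s'\in\Gamma_c^\infty(E)$, lie in $\cA^\infty$ and span a dense subspace of $A$.
\end{proposition}

\begin{proof}
The map $J$ preserves $\langle\cdot,\cdot\rangle$ and has formal adjoint $J^*$. In the module norms,
\[
\|J^*\zeta\|^2=\|\langle\zeta,JJ^*\zeta\rangle\|\leq\|\zeta\|\,\|J^*\zeta\|,
\]
so $J^*$ is bounded. For $\kappa\in\cA_Y$, we have $\kappa=J^*\kappa_JJ$ and $\kappa_J=J\kappa J^*$. So $\kappa$ extends to a compact operator on $\cE_Y$, with norm $\|\kappa\|_{\max}$. Hence $A\subset\cK(\cE)$. Finally, $\theta_{s,s'}$ has the kernel $\int_G(gs)(x)\otimes(gs')(x')^*\,dg$, which lies in $\cA^\infty$. These operators span a dense subspace of $\cK(\cE)$.
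\end{proof}

Let $A_Y$ be the closure of $\cA_Y$. Then $K_*(A)=\varinjlim K_*(A_Y)$, and the homomorphisms $\kappa\mapsto J\kappa J^*$ induce a map
\[
\oplus\,0\colon K_*(A)\to K_*(B).
\]
It does not depend on $J$, since two choices are joined by the isometries $(\cos t)J\oplus(\sin t)J'$.

\section{Results}\label{sec results}

\subsection{The localised index}\label{sec setting}

Let $D$ be a symmetric, equivariant, first order elliptic differential operator on $E$, whose principal symbol is bounded on unit covectors. Suppose that
\begin{equation}\label{eq pos}
D^2=P^*P+R,\qquad R\geq c^2>0\text{ outside a cocompact set }Z.
\end{equation}
Here $P$ is an equivariant differential operator from $E$ to a Hermitian $G$-vector bundle, and $R$ is an equivariant endomorphism of $E$. (Equivariance of $P$ is implicit in \cite{GHM}, where $P$ acts on invariant kernels.) We view $A$ as a Hilbert module over itself, and let $D$ act on $\cA^\infty$ in the first variable.

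\begin{theorem}[{\cite[Theorem 3.1 and Proposition 3.3]{GHM}}]\label{thm main}
The operator $D$ on $A$ is essentially self-adjoint and regular. If $f\in C_c(\R)$ is supported in $[-c,c]$, then $f(D)\in A$.
\end{theorem}

We prove this in Section \ref{sec reg}. Let $b$ be a continuous, odd, nondecreasing function equal to $1$ on $[c,\infty)$. By the theorem, $b(D)^2=1$ modulo $A$, and $b(D)$ is independent of $b$ modulo $A$. The boundary map $\partial$ of the ideal $A\subset\cL(A)$ therefore gives a class in $K_*(A)$. This class is $\partial[b(D)_+]\in K_0(A)$ if $D$ is odd for an invariant grading $E=E_+\oplus E_-$, and $\partial[(1+b(D))/2]\in K_1(A)$ otherwise. Its image under $\oplus\,0$ is $\indloc(D)$.

\subsection{Invariant sections}

Let $L^2_T(E)^G$ be the completion of the space of continuous, invariant, cocompactly supported sections in the inner product $(u,u')_T=(\chi u,\chi u')$. In the graded case, the \emph{invariant index} of \cite{HM1} is
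\[
\ind(D)^G=\dim\bigl(\ker D\cap L^2_T(E_+)^G\bigr)-\dim\bigl(\ker D\cap L^2_T(E_-)^G\bigr).
\]
Let $I\colon B\to\C$ be the homomorphism that extends integration over $G$.

\begin{theorem}[{\cite[Theorem 3.9]{GHM}}]\label{thm invar}
Both dimensions are finite, and
\[
I_*(\indloc(D))=\ind(D)^G.
\]
\end{theorem}

The proof is in Section \ref{sec invar}.

\subsection{Callias-type operators and reduction}\label{sec Callias}

Now let $G$ be a Lie group of dimension $k$. Let $E$ be a graded, equivariant Clifford module, with Clifford action $\gamma$ and $\gamma(v)^2=-|v|^2$. Let $\tilde D$ be the Dirac operator of an invariant Clifford connection. Let $\Phi$ be an odd, self-adjoint, equivariant endomorphism that anticommutes with $\gamma$. The last condition says that the anticommutator $\{\tilde D,\Phi\}$ has order zero. Suppose that
\[
R:=\{\tilde D,\Phi\}+\Phi^2\geq c^2\quad\text{outside a cocompact set }Z.
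\]

Let $L$ be an equivariant Hermitian line bundle with an invariant Hermitian connection. Write $\tilde D_p$ for $\tilde D$ twisted by $L^p$, and $D_p=\tilde D_p+\Phi$. Then $D_p^2=\tilde D_p^2+R$, so \eqref{eq pos} holds for all $p$. The moment map $\mu\colon M\to\kg^*$ is defined by
\begin{equation}\label{eq mu}
2\pi i\langle\mu,X\rangle=\cL_X-\nabla^L_{X^M},\qquad X^M(m)=\tfrac{d}{dt}\big|_{t=0}\exp(-tX)m,
\end{equation}
where $\cL_X$ is the Lie derivative. Suppose that $0$ is a regular value, that $G$ acts freely on $N=\mu^{-1}(0)$, and that $M_0=N/G$ is compact.

Put $L_0=(L|_N)/G$, $E_N=(E|_N)/G$ and $V=N\times_G\kg^*$. Choose an invariant splitting
\begin{equation}\label{eq split}
(TM|_N)/G=TM_0\oplus V\oplus V^*,
\end{equation}
in which $V$ is the normal direction, identified by $d\mu$, and $V^*$ is the orbit direction, identified by $X\mapsto X^M$. Choose metrics on $TM_0$ and $V$, and give \eqref{eq split} the direct sum metric. Whenever we replace the metric of $M$ by a metric $|a\,\cdot\,|$, with $a$ a positive automorphism, we replace $\gamma$ by $\gamma\circ a$. So $E_N$ is a Clifford module for \eqref{eq split}.

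For an orthonormal frame $e_1,\dots,e_k$ of $V$, with dual frame $X_1,\dots,X_k$, write
\[
\alpha_j=\gamma(e_j),\qquad\beta_j=\gamma(X_j),\qquad\omega_j=i\alpha_j\beta_j.
\]
The $\omega_j$ are commuting, even, self-adjoint involutions, and their sum is independent of the frame. So
\[
E_0=\ker\Bigl(k-\sum\nolimits_j\omega_j\Bigr)\subset E_N
\]
is a graded Clifford module over $M_0$. Let $D_{M_0,p}$ be a Dirac operator on $E_0\otimes L_0^p$.

\begin{theorem}\label{thm QR}
For all sufficiently large $p$,
\[
I_*(\indloc(D_p))=\ind(D_{M_0,p}).
\]
\end{theorem}

Section \ref{sec QR} contains the proof.

\begin{corollary}\label{cor Spinc}
Suppose that $M$ is even-dimensional, with an equivariant $\Spinc$-structure that has spinor bundle $\cS$ and determinant line bundle $L$. Let $E=\cS\hat\otimes W$ for a graded Hermitian $G$-vector bundle $W$, and put $W_0=(W|_N)/G$. Then for large $p$,
\[
I_*(\indloc(D_p))=\int_{M_0}\hat A(M_0)\ch(W_0)\,e^{\frac{2p+1}{2}c_1(L_0)},
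\]
where $\ch$ is the graded Chern character and $M_0$ is oriented by the grading of $\cS_0$.
\end{corollary}

\begin{proof}
We have $E_0=\cS_0\hat\otimes W_0$. The operators $\alpha_j-i\beta_j$ identify $\cS_N$ with $\cS_0\hat\otimes\bigwedge V_{\C}$. So $\cS_0$ is the spinor bundle of a $\Spinc$-structure on $M_0$. Its determinant line bundle differs from $L_0$ by the complexification of the real line bundle $\bigwedge^kV$, whose real Chern class is zero. Now apply the Atiyah--Singer theorem.
\end{proof}

\begin{remark}\label{rem compare}
Theorem 3.11 in \cite{GHM} is the case $W=\C$. The exponent printed there is $p/2$, which is correct if $p$ is read as the power of the determinant line bundle. For the bundle $\cS\otimes L^p$ that power is $2p+1$, and the example of the trivial group acting on $S^2$ shows that the change is needed.

Moreover, if $W=\C$, then $\Phi$ commutes with the grading operator, which is a multiple of an even product of Clifford actions. Since $\Phi$ is odd, it is zero, and so $M=Z$ is cocompact. Allowing a graded bundle $W$ gives Callias-type operators on non-cocompact manifolds as well.
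\end{remark}

\section{Regularity and localisation}\label{sec reg}

We use the functional calculus for regular self-adjoint operators, and the following two standard facts.
\begin{enumerate}
\item[(F1)] A densely defined symmetric operator $S$ on a Hilbert module has a regular, self-adjoint closure if $1\pm iS$ have dense ranges \cite[Lemmas 9.7 and 9.8]{Lance}.
\item[(F2)] On the Hilbert space $L^2(E)$, the operator $D$ is essentially self-adjoint. Let $U_t$ be its unitary group. There is a $v>0$ such that for $s\in\Gamma_c^\infty(E)$, the section $U_ts$ is smooth in $(t,x)$ and supported within distance $v|t|$ of $\supp s$ \cite{Chernoff}. If $\hat f\in C_c^\infty(\R)$, then $\frac1{2\pi}\int\hat f(t)U_t\,dt$ has finite propagation, and it has a smooth kernel by elliptic regularity. See also \cite[Chapter 10]{HR}.
\end{enumerate}

\subsection{Regularity}

\begin{proposition}\label{prop reg}
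The operator $D$ is essentially self-adjoint and regular both on $\cE$, with domain $\Gamma_c^\infty(E)$, and on $A$, with domain $\cA^\infty$. The two functional calculi agree under $\cL(A)=\cL(\cE)$.
\end{proposition}

\begin{proof}
Both operators are symmetric, by integration by parts. Let $s\in\Gamma_c^\infty(E)$. Since $U_t$ is unitary and commutes with $G$, we have $\langle U_ts,U_ts\rangle=\langle s,s\rangle$. By (F2), the section $s_n=\int_0^ne^{-t}U_{\pm t}s\,dt$ lies in $\Gamma_c^\infty(E)$, and
\[
(1\mp iD)s_n=s-e^{-n}U_{\pm n}s.
\]
The last term has norm $e^{-n}\|s\|$ in $\cE$. So $1\mp iD$ have dense ranges in $\cE$. Since
\[
(1\mp iD)\theta_{s,s'}=\theta_{(1\mp iD)s,s'},
\]
they also have dense ranges in $A$, and (F1) applies to both operators. The same identity shows that the two resolvents agree on a dense subspace of $A$. The resolvents determine the functional calculus.
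\end{proof}

\subsection{Localisation}

From now on, functions of $D$ are taken on $\cE$.

\begin{lemma}\label{lem loc cpt}
If $\phi$ is a smooth, invariant function with cocompact support, and $f\in C_0(\R)$, then $\phi f(D)\in A$.
\end{lemma}

\begin{proof}
Let $s\in\Gamma_c^\infty(E)$. By (F2) and \eqref{eq basic}, the path $U_ts$ is differentiable in $\cE$, with derivative $iDU_ts$. So $e^{-itD}U_ts$ is constant, which means that $e^{itD}s=U_ts$. If $\hat f\in C_c^\infty(\R)$, then $f(D)s=\frac1{2\pi}\int\hat f(t)U_ts\,dt$, so $\phi f(D)\in\cA^\infty$ by (F2). Such functions $f$ are dense in $C_0(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The first claim is part of Proposition \ref{prop reg}. The endomorphism $R$ is bounded on $Z$. So there is a smooth, real, invariant function $\phi$ with cocompact support such that $R+\phi^2\geq c^2$ on all of $M$. Let $S=(R+\phi^2-c^2)^{1/2}$, fibrewise. For $s\in\Gamma_c^\infty(E)$, \eqref{eq pos} gives
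\[
\langle Ds,Ds\rangle+\langle\phi s,\phi s\rangle-c^2\langle s,s\rangle=\langle Ps,Ps\rangle+\langle Ss,Ss\rangle\geq0.
\]
Hence the left hand side is nonnegative on the domain of the closure of $D$. Let $h\in C_c(\R)$ be real and supported in $[-c,c]$. Applying the inequality to the range of $h(D)$, we find that
\[
0\leq(c^2-D^2)h(D)^2\leq\bigl(\phi h(D)\bigr)^*\bigl(\phi h(D)\bigr)
\]
in $\cL(\cE)$. The right hand side lies in $A$ by Lemma \ref{lem loc cpt}. Closed ideals are hereditary, so $(c^2-D^2)h(D)^2\in A$. Every nonnegative function in $C_c(-c,c)$ has the form $(c^2-x^2)h(x)^2$. Therefore $f(D)\in A$ for all $f\in C_0(-c,c)$.
\end{proof}

\section{The invariant index}\label{sec invar}

For $s\in\Gamma_c(E)$, put $qs=\int_Ggs\,dg$. This is an invariant section with cocompact support. For every invariant, locally square integrable section $u$,
\begin{equation}\label{eq q}
(qs,u)_T=\int_G\bigl((g^{-1}\chi)^2s,u\bigr)\,dg=(s,u).
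\end{equation}
In particular, $(qs,qs')_T=I(\langle s,s'\rangle)$. If $u$ is continuous, invariant and cocompactly supported, then $u=q(\chi^2u)$. So $q$ induces a unitary isomorphism
\[
\cE\otimes_I\C\cong L^2_T(E)^G.
\]
Let $\rho(S)=S\otimes1$ be the resulting representation of $\cL(\cE)$ on $L^2_T(E)^G$. It satisfies $\rho(S)q=qS$, and it maps $A=\cK(\cE)$ to compact operators.

By \eqref{eq basic} and \eqref{eq q}, for every compact $K\subset M$ there is a constant $C_K$ such that
\begin{equation}\label{eq local}
\|u\|_{L^2(K)}\leq C_K\|u\|_T.
\end{equation}
So the elements of $L^2_T(E)^G$ are locally square integrable sections. The space $\Gtc(E)^G=q(\Gamma_c^\infty(E))$ of smooth, invariant, cocompactly supported sections is dense. Equivariant differential operators commute with $q$. By \eqref{eq q}, their formal adjoints for $(\cdot,\cdot)_T$ on this space are therefore the usual ones.

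\begin{lemma}\label{lem DT}
The closure $D_T$ of $D$ on $\Gtc(E)^G$ is self-adjoint and Fredholm. Its kernel is $\ker D\cap L^2_T(E)^G$, and $f(D_T)=\rho(f(D))$ for all $f\in C_b(\R)$.
\end{lemma}

\begin{proof}
We have $(1\pm iD)q=q(1\pm iD)$. So $1\pm iD_T$ have dense ranges, and $D_T$ is self-adjoint. The same identity shows that $\rho$ maps the resolvents of $D$ to those of $D_T$, which gives the last claim. By Theorem \ref{thm main}, $f(D_T)$ is compact for $f$ supported in $[-c,c]$. So $D_T$ is Fredholm.

A vector $u$ lies in $\ker D_T$ if and only if $(Dqs,u)_T=0$ for all $s\in\Gamma_c^\infty(E)$. By \eqref{eq q}, this says that $Du=0$ in the distributional sense. Such a section is smooth, by ellipticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm invar}]
Let $J$ be admissible for $Y$. Then $J\otimes1$ is an isometry of Hilbert spaces from $\cE_Y\otimes_I\C$ into $\cH$, and for $\kappa\in A_Y$,
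\[
(I\otimes1)(J\kappa J^*)=(J\otimes1)\rho(\kappa)(J\otimes1)^*.
\]
Conjugation by an isometry preserves ranks. Hence $I_*\circ(\oplus\,0)=\rho_*$ on each $K_0(A_Y)$, and so on $K_0(A)$. Choose $b$ to vanish only at $0$. By naturality of boundary maps and Lemma \ref{lem DT},
\[
I_*(\indloc(D))=\rho_*\partial[b(D)_+]=\ind\bigl(b(D_T)_+\bigr)=\ind(D)^G.\qedhere
\]
\end{proof}

\section{Quantisation commutes with reduction}\label{sec QR}

We work in the setting of Subsection \ref{sec Callias}, with $p\geq1$. Norms of invariant sections are taken in $L^2_T$. The letters $C$, $\delta$ and $\varepsilon$ denote positive constants independent of $p$. The index of an odd operator is its graded index.

\subsection{A lower bound}

\begin{lemma}\label{lem est}
Let $\phi$ be a smooth, real, invariant function with cocompact support, equal to $1$ on $N$. For large $p$ and all $s\in\Gtc(E\otimes L^p)^G$,
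\[
\|D_ps\|^2+p^2\|\phi s\|^2\geq\tfrac{c^2}{2}\|s\|^2+\varepsilon p^2\|1_{\supp\phi}\,s\|^2.
\]
\end{lemma}

\begin{proof}
Let $\psi\colon M\to[0,1]$ be smooth and invariant, with cocompact support, and equal to $1$ on $Z\cup\supp\phi$. Where $\psi=0$, we have $d\psi=0$ and $R\geq c^2$. Since $\supp\psi$ is cocompact, it follows that $R-|d\psi|^2\geq c^2/2-C\psi^2$ on $M$. Put $u=\psi s$. Then $\tilde D_pu=\psi\tilde D_ps+\gamma(d\psi)s$, so
\[
\|D_ps\|^2=\|\tilde D_ps\|^2+(s,Rs)_T\geq\tfrac12\|\tilde D_pu\|^2+\tfrac{c^2}{2}\|s\|^2-C\|u\|^2.
\]
The curvature term in the Lichnerowicz formula for $\tilde D_p^2$ is $O(p)$ on $\supp\psi$. Hence $\|\tilde D_pu\|^2\geq\|\nabla u\|^2-Cp\|u\|^2$.

Since $u$ is invariant, \eqref{eq mu} gives, for all $X\in\kg$,
\[
\nabla_{X^M}u=-2\pi ip\langle\mu,X\rangle u-(\cL^E_X-\nabla^E_{X^M})u.
\]
The last bracket is an endomorphism of $E$. Fix an invariant metric on the bundle $M\times\kg$. At each point, choose a unit vector $X$ with $\langle\mu,X\rangle=|\mu|$. By cocompactness of $\supp\psi$, we obtain $p|\mu||u|\leq C(|\nabla u|+|u|)$. These estimates, together with $\phi s=\phi u$, give
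\[
\|D_ps\|^2+p^2\|\phi s\|^2\geq\tfrac{c^2}{2}\|s\|^2+\bigl(u,\bigl(p^2(\delta|\mu|^2+\phi^2)-Cp\bigr)u\bigr)_T.
\]
The function $\delta|\mu|^2+\phi^2$ has no zeros, so it has a positive lower bound on $\supp\psi$. The claim follows.
\end{proof}

\subsection{A model operator}

Choose Hermitian connections on $L_0$ and $E_N$ and a metric connection on $V$. We require the connection on $E_N$ to preserve the grading and to be compatible with Clifford multiplication by \eqref{eq split}, where $TM_0$ has the Levi-Civita connection. Then $E_0\subset E_N$ is parallel, and we use the induced connection to define $D_{M_0,p}$.

Let $\pi\colon V\to M_0$ be the projection. The splitting $TV=\pi^*(TM_0\oplus V)$ gives the manifold $V$ a complete metric. Let $y_j$ be the fibre coordinates for the frame $e_j$, and put $\lambda=2\pi p$. On $\pi^*(E_N\otimes L_0^p)$, define
\[
D'_p=D_h+Q,\qquad D_h=\sum_l\gamma(f_l)\nabla_{f_l},\qquad Q=\sum_j\Bigl(\alpha_j\frac{\partial}{\partial y_j}-i\lambda y_j\beta_j\Bigr).
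\]
Here the $f_l$ are the horizontal lifts of an orthonormal frame of $TM_0$.

Both $D_h$ and $Q$ are symmetric. The operator $Q$ is independent of the frame, so it commutes with parallel transport. It also anticommutes with each $\gamma(f_l)$. Therefore
\begin{equation}\label{eq model}
(D'_p)^2=D_h^2+Q^2,\qquad Q^2=\sum_j\Bigl(-\frac{\partial^2}{\partial y_j^2}+\lambda^2y_j^2-\lambda\omega_j\Bigr).
\end{equation}
So $D'_p$ satisfies the assumptions of Subsection \ref{sec setting} for the trivial group, with $R\geq\lambda^2|y|^2-k\lambda$. By Lemma \ref{lem DT}, it is self-adjoint and Fredholm on $L^2$.

\begin{lemma}\label{lem model}
We have $\ind(D'_p)=\ind(D_{M_0,p})$.
\end{lemma}

\begin{proof}
By \eqref{eq model}, $\|D'_ps\|^2=\|D_hs\|^2+\|Qs\|^2$ on compactly supported sections, and hence on the domain of $D'_p$. So the kernel consists of the $L^2$-sections with $D_hs=Qs=0$. On a fibre, the $j$th summand of $Q^2$ is a harmonic oscillator with eigenvalues $\lambda(2n+1-\omega_j)$, for $n\geq0$. Thus $Qs=0$ if and only if $s=e^{-\lambda|y|^2/2}\pi^*s_0$ for a section $s_0$ of $E_0\otimes L_0^p$. For such a section, $D_hs=e^{-\lambda|y|^2/2}\pi^*D_{M_0,p}s_0$. So the two operators have isomorphic graded kernels.
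\end{proof}

\subsection{A normal form}

\begin{lemma}\label{lem normal}
One can change the Riemannian metric and the connections on $E$ and $L$ over a cocompact set, preserving $\mu$ and all the numbers $\ind(D_p)^G$, so that the following holds. There is an invariant open set $\Omega\supset N$ such that $\Omega/G$ is a neighbourhood of the zero section in $V$. Invariant sections of $E\otimes L^p$ over $\Omega$ are identified with sections of $\pi^*(E_N\otimes L_0^p)$ over $\Omega/G$, preserving norms, gradings and multiplication by functions. Under this identification,
\[
D_p=D'_p+\Theta
\]
for an endomorphism $\Theta$ of $\pi^*E_N$ that is independent of $p$.
\end{lemma}

\begin{proof}
Let $r$ be the retraction of an invariant tubular neighbourhood of $N$, with fibres tangent to the summand $V$ in \eqref{eq split}. Since $0$ is a regular value and $M_0$ is compact, $(r,\mu)$ identifies a smaller neighbourhood $\Omega$ with an open disc bundle in $N\times\kg^*$. The splitting \eqref{eq split} defines a connection form on $N\to M_0$. Let $\eta$ be its pullback along $r$, normalised by $\eta(X^M)=X$. Then
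\[
T\Omega/G=\pi^*(TM_0\oplus V\oplus V^*),
\]
and we give $\Omega$ the corresponding metric.

Radial parallel transport identifies $(L|_\Omega)/G$ with $\pi^*L_0$, and $(E|_\Omega)/G$ with $\pi^*E_N$ as Clifford modules. For $E$, we use here any invariant, even, Hermitian connection that is compatible with Clifford multiplication and with the pulled back connection on $T\Omega$. Give $L|_\Omega$ the connection
\[
\nabla^{L_0}-2\pi i\langle\mu,\eta\rangle,
\]
where the first term is pulled back from $M_0$. Its moment map is again $\mu$. Glue this connection and the new metric to the original ones by an invariant partition of unity, and shrink $\Omega$. Choose an invariant Clifford connection for the new metric that equals the old one outside a cocompact set.

Over $\Omega$, this Clifford connection differs from the pullback of the connection on $E_N$ by a one-form independent of $p$. Now evaluate $\tilde D_p$ on invariant sections in the frame $f_l,e_j,X_j$. Pulled back connections annihilate invariant sections in the orbit directions, and $\langle\mu,X_j\rangle=y_j$. So the three groups of vectors contribute $D_h$, $\sum_j\alpha_j\partial/\partial y_j$ and $-i\lambda\sum_jy_j\beta_j$, up to an endomorphism independent of $p$. Finally, $\|s\|_T^2=\int_{\Omega/G}|ws|^2$ for a smooth function $w>0$, and we identify $s$ with $ws$. Both this conjugation and the addition of $\Phi$ only change $\Theta$.

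It remains to compare indices. Fix $p$. Let $D^0$ be the old operator. Let $D^1$ be the new one, conjugated by the square root of the ratio of the volume densities, so that both are symmetric on the same space. They agree outside a cocompact set. For $\tau\in[0,1]$, the operator $D^\tau=(1-\tau)D^0+\tau D^1$ has symbol $\gamma\circ(1-\tau+\tau a^{-1})$, with $a$ positive. This symbol is elliptic and anticommutes with $\Phi$. So $D^\tau$ satisfies \eqref{eq pos} with $P=D^\tau-\Phi$, and $D^\tau_T$ is Fredholm.

The section $\chi(D^1-D^0)s$ is supported in a fixed compact set. So the interior elliptic estimate and \eqref{eq local} bound $\|(D^1-D^0)s\|$ by a multiple of $\|D^\tau s\|+\|s\|$. Hence the operators $D^\tau_T$ have a common domain, on which they form a continuous path of Fredholm operators. Their index is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm QR}}

By Theorem \ref{thm invar} and Lemma \ref{lem model}, we need to show that $\ind(D_p)^G=\ind(D'_p)$ for large $p$. We may assume the normal form of Lemma \ref{lem normal}. Let $\phi$ be as in Lemma \ref{lem est}, with support in $\Omega$. Multiplication by $\phi$ defines mutually adjoint bounded maps between
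\[
H=L^2_T(E\otimes L^p)^G\quad\text{and}\quad H'=L^2\bigl(\pi^*(E_N\otimes L_0^p)\bigr).
\]
Reverse the grading of $H'$, and consider the odd, self-adjoint operator
\[
\mathbf D=\begin{pmatrix}D_p&p\phi\\p\phi&-D'_p\end{pmatrix}
\]
on $H\oplus H'$. By Lemmas \ref{lem loc cpt} and \ref{lem DT}, the off-diagonal part is compact relative to the diagonal part. So
\[
\ind(\mathbf D)=\ind(D_p)^G-\ind(D'_p).
\]

Let $s\in H$ be smooth with cocompact support, and let $s'\in H'$ be smooth with compact support. Such pairs form a core for $\mathbf D$. Since $D_p\phi-\phi D'_p=\gamma(d\phi)+\phi\Theta$, we have
\begin{multline*}
\|\mathbf D(s,s')\|^2=\bigl(\|D_ps\|^2+p^2\|\phi s\|^2\bigr)+\bigl(\|D'_ps'\|^2+p^2\|\phi s'\|^2\bigr)\\
+2p\operatorname{Re}\bigl(s,(\gamma(d\phi)+\phi\Theta)s'\bigr)_T.
\end{multline*}
Lemma \ref{lem est} bounds the first bracket from below. By \eqref{eq model}, the second bracket is at least
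\[
\bigl(s',(p^2(4\pi^2|y|^2+\phi^2)-2\pi kp)s'\bigr)\geq\varepsilon p^2\|s'\|^2
\]
for large $p$. The last term has absolute value at most $Cp\bigl(\|1_{\supp\phi}\,s\|^2+\|s'\|^2\bigr)$. So for large $p$,
\[
\|\mathbf D(s,s')\|^2\geq\tfrac{c^2}{2}\|s\|^2+\|s'\|^2.
\]
Hence $\mathbf D$ has zero kernel, and its index is zero. \qed

\end{document}
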